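\documentclass{article}
\usepackage{bm,amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Irr}{Irr}
\newcommand{\caA}{\mathcal A}
\newcommand{\caB}{\mathcal B}
\newcommand{\caC}{\mathcal C}
\newcommand{\caH}{\mathcal H}
\newcommand{\caR}{\mathcal R}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\lz}{\Lambda^{(0)}}
\newcommand{\types}{[\Irr O_{\lz}]}

\title{A short proof of anyonic symmetry fractionalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Garre-Rubio and Ogata proved that an on-site symmetry whose restrictions
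to cones excite only the boundary fixes every anyon type, and that its
fractionalization phases multiply under fusion. We give a short proof
from fewer assumptions. The phases are eigenvalues of the anyon
endomorphisms on a common unitary, so neither symmetry defects nor
braidings are needed.
\end{abstract}

\section{Introduction}

In a two-dimensional topologically ordered system, a global symmetry may
act projectively on an individual anyon. This is symmetry
fractionalization, of which the fractional charge in the quantum Hall
effect is the best known instance. The algebraic theory of symmetry
enriched topological (SET) phases \cite{BBCW} predicts that, when no
anyons are permuted, the projective phases are compatible with the fusion
rules.

Garre-Rubio and Ogata \cite{GO} proved this for infinite spin systems,
using the sector theory of \cite{MTC}. Adapting a construction of
M\"uger \cite{Mu}, they build $G$-localized sectors and a $G$-crossed
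braiding, show that each group element has an invertible defect, and
compare the crossed braiding with the ordinary one. Independently,
Kawagoe, Vadnerkar and Wallick \cite{KVW} obtained fractionalization data
from a $G$-crossed braided category of defects, under bounded spread Haag
duality.

Here we prove the theorem of \cite{GO} directly. We truncate the symmetry
to a cone slightly wider than the one containing the anyons. The
truncation is implemented by unitaries $v_g$, to which the endomorphism
$T_\rho$ of an anyon $\rho$ can be applied. Then $v_gT_\rho(v_g)^*$
intertwines $\rho$ with its transform under $g$, and the associated phase
is the eigenvalue of $T_\rho$ on $v_{gh}^*v_gv_h$. This last unitary does
not depend on $\rho$. Fusion is composition of endomorphisms, so the
eigenvalues multiply.

The ingredients have the following origins. The truncated automorphism is
the one used in \cite{GO} to produce a defect. Deriving covariance of a
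sector from localized implementers in the vacuum is an idea from
conformal nets, see D'Antoni, Fredenhagen and K\"oster \cite{DFK}. The
failure of a truncated symmetry to obey the group law is the starting
point of Else and Nayak \cite{EN}. In the physics of SET phases, this
failure is understood as an abelian anyon string which measures the
projective phases \cite{SDGWH,HK}, and Lemma \ref{eigen} is an operator
algebraic version of that picture. Finally, Lemma \ref{dual}, which
removes the tails from approximate Haag duality, is due to Liu, van
Luijk, Naaijkens, Ogata, Stottmeister, Wallick and Wilming \cite{AHD}. We
include its proof, and we use no result of \cite{GO}.

\subsection{Spin systems with symmetry}\label{setting}

Our notation mostly follows \cite{GO}. Let $\caA$ be the quasi-local
algebra of $\bbZ^2$ with a copy of $\mathrm M_d(\bbC)$ at each site. For
$X\subset\bbR^2$, the sites in $X$ generate a unital $C^*$-subalgebra
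$\caA_X$. Automorphisms of $\caA_X$ are extended to
$\caA=\caA_X\otimes\caA_{X^c}$ by the identity. We fix a pure state
$\omega$ with GNS triple $(\caH,\pi,\Omega)$ and write
\[
\caR(X):=\pi(\caA_X)''.
\]

A unitary representation of a group $G$ on $\bbC^d$, applied at every
site of $X$, defines an action $\beta^X$ of $G$. We put
$\beta:=\beta^{\bbZ^2}$ and suppose that $\omega\beta_g=\omega$ for all
$g\in G$. Let $R$ be the resulting unitary representation on $\caH$, so
that $\Ad R_g\circ\pi=\pi\beta_g$. Note that $\beta_g$ preserves each
$\caA_X$, and hence $\Ad R_g$ preserves each $\caR(X)$.

\subsection{Cones}

Put $\bm e_\theta:=(\cos\theta,\sin\theta)$. A cone is a set
\[
\Lambda=\Lambda_{\bm a,\theta,\varphi}
:=\{\bm a+t\bm e_s\mid t>0,\ |s-\theta|<\varphi\},
\qquad \bm a\in\bbR^2,\ \theta\in\bbR,\ 0<\varphi<\pi .
\]
Its axis is $\bm e_\Lambda:=\bm e_\theta$. Its closed arc of directions
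is $\arg\Lambda:=\{e^{is}\mid |s-\theta|\le\varphi\}$, of length
$|\arg\Lambda|=2\varphi$. We write
\[
\Lambda_\varepsilon:=\Lambda_{\bm a,\theta,\varphi+\varepsilon},\qquad
(\partial\Lambda)_\varepsilon:=
\Lambda_{\bm a,\theta+\varphi,\varepsilon}\cup
\Lambda_{\bm a,\theta-\varphi,\varepsilon},
\]
for $0<\varepsilon<\pi-\varphi$ and
$0<\varepsilon<\min\{\varphi,\pi-\varphi\}$ respectively.

Fix $\varphi_0\in(0,\frac\pi2)$, and let $\caC$ consist of the cones
$\Lambda$ for which $\arg\Lambda$ is disjoint from
$\{e^{is}\mid |s|\le\varphi_0\}$. If $\Lambda\in\caC$, then
$\Lambda_\varepsilon\in\caC$ for small $\varepsilon$. Any two members of
$\caC$ and any finite set lie in a common member of $\caC$. Therefore the
norm closure $\caB$ of $\bigcup_{\Lambda\in\caC}\caR(\Lambda)$ is a
$C^*$-algebra containing $\pi(\caA)$. We also fix a cone $\lz\in\caC$.

\subsection{Assumption on the cone algebras}

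\begin{assum}[Approximate Haag duality]\label{ahd}
For every cone $\Lambda$ and $\varepsilon>0$ with
$|\arg\Lambda|+4\varepsilon<2\pi$, there are $r>0$ and a unitary $U$ on
$\caH$ with the following properties.
\begin{description}
\item[(i)]
$U^*\caR(\Lambda^c)'U\subset\caR(\Lambda_\varepsilon-r\bm e_\Lambda)$.
\item[(ii)] There are unitaries
$U_t\in\caR(\Lambda_{2\varepsilon}-t\bm e_\Lambda)$, $t\ge0$, with
$\|U_t-U\|\to0$ as $t\to\infty$.
\end{description}
\end{assum}

This is contained in the definition used in \cite{MTC,GO}: take
$\delta=\varepsilon$ there and forget the uniformity in $\Lambda$.

\subsection{Anyons and their fusion}

For representations $\rho,\sigma$ of $\caA$ on $\caH$, let
$\Mor(\rho,\sigma)$ be the space of bounded operators $S$ with
$S\rho(A)=\sigma(A)S$ for all $A\in\caA$. We call $\rho$
\emph{localized in} $\lz$ if $\rho=\pi$ on $\caA_{(\lz)^c}$. Let
$O_{\lz}$ be the set of those $\rho$ localized in $\lz$ which satisfy the
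superselection criterion: for every cone $\Lambda$, the restrictions of
$\rho$ and $\pi$ to $\caA_{\Lambda^c}$ are unitarily equivalent.

Under Assumption \ref{ahd}, each $\rho\in O_{\lz}$ determines a unique
$*$-endomorphism $T_\rho$ of $\caB$ such that
\begin{equation}\label{ext}
T_\rho\pi=\rho,\qquad
T_\rho\text{ is normal on }\caR(\Lambda)\text{ for all }\Lambda\in\caC .
\end{equation}
This standard extension \cite{BF}, \cite[Lemma 2.13]{MTC} is recalled in
Appendix \ref{app}. Fusion is defined by
\[
\rho\otimes\sigma:=T_\rho T_\sigma\pi,\qquad \rho,\sigma\in O_{\lz}.
\]
By (\ref{ext}), $\rho\otimes\sigma$ is again localized in $\lz$.

\subsection{The symmetry and the reference state}

The second assumption says that applying the symmetry in a cone disturbs
$\omega$ only near the edge of the cone.

\begin{assum}[Local boundary excitation]\label{lbe}
For every cone $\Lambda$, every
$0<\varepsilon<\frac12\min\{|\arg\Lambda|,2\pi-|\arg\Lambda|\}$ and every
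$g\in G$, there are $\gamma_g\in\Aut\caA_{(\partial\Lambda)_\varepsilon}$
and a unitary $u_g\in\caA$ such that
\[
\omega\circ\beta_g^\Lambda=\omega\circ\Ad u_g\circ\gamma_g .
\]
\end{assum}

\subsection{The symmetry and the anyons}

For $\rho\in O_{\lz}$ and $g\in G$, put
\[
\Theta(g)(\rho):=\Ad R_g\circ\rho\circ\beta_g^{-1}.
\]
As $\beta_g$ preserves each $\caA_X$, this is an action of $G$ on
$O_{\lz}$. It respects irreducibility and unitary equivalence, so it
induces an action $a\mapsto a^{(g)}$ on the set $\types$ of equivalence
classes of irreducible elements. Fix a representative $\rho_a$ of each
class $a$. Given unitaries $W_a^{(g)}$ with
\begin{equation}\label{W}
\Theta(g)(\rho_a)=\Ad W_a^{(g)}\circ\rho_{a^{(g)}},
\end{equation}
the fractionalization phases are
\begin{equation}\label{phase}
\omega^{(a)}(g,h):=\bigl(W_{a^{(h)}}^{(g)}\bigr)^*
R_g\bigl(W_a^{(h)}\bigr)^*R_g^*\,W_a^{(gh)} .
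\end{equation}
They lie in $U(1)$ by Schur's lemma, since $W_a^{(gh)}$ and
$R_gW_a^{(h)}R_g^*W_{a^{(h)}}^{(g)}$ are both unitary intertwiners from
$\rho_{a^{(gh)}}$ to $\Theta(gh)(\rho_a)$.

\subsection{Main Theorem}

\begin{thm}\label{main}
In the setting of subsection \ref{setting}, let Assumptions \ref{ahd} and
\ref{lbe} hold.
\begin{enumerate}
\item Every anyon type is fixed: $a^{(g)}=a$ for all $a\in\types$ and
$g\in G$.
\item There is a choice of the unitaries $W_a^{(g)}$ for which
\[
\omega^{(a)}(g,h)\,\omega^{(b)}(g,h)=\omega^{(c)}(g,h),\qquad g,h\in G,
\]
whenever $a,b,c\in\types$ and
$\Mor(\rho_a\otimes\rho_b,\rho_c)\ne\{0\}$.
\end{enumerate}
\end{thm}

This contains Theorem 1.11 of \cite{GO}, in the numbering of the arXiv
version. Our two assumptions follow from Assumptions 1.1 and 1.6(i)
there. The stronger dualities for right and left cones (Assumptions 1.2
and 1.3) and Assumption 1.6(ii) are not needed. Neither are the
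finiteness of $G$ and the faithfulness of its action.

Section \ref{loc} constructs the unitaries $v_g$, and section \ref{frac}
deduces Theorem \ref{main}. The hypotheses of the theorem are in force
from now on.

\section{Localization in cones}\label{loc}

\subsection{Duality without tails}

The following lemma and its argument are from \cite[Lemma 2.2]{AHD}.

\begin{lem}\label{dual}
If $\Lambda$ is a cone, $\varepsilon>0$ and
$|\arg\Lambda|+2\varepsilon<2\pi$, then
$\caR(\Lambda^c)'\subset\caR(\Lambda_\varepsilon)$.
\end{lem}

\begin{proof}
Take $r,U,U_t$ from Assumption \ref{ahd} for $\Lambda$ and
$\varepsilon/3$, and put
$\Delta_t:=\Lambda_{2\varepsilon/3}-t\bm e_\Lambda$. Let
$x\in\caR(\Lambda^c)'$. For $t\ge r$, the operator
$x_t:=U_tU^*xUU_t^*$ lies in $\caR(\Delta_t)$, and $x_t\to x$ in norm.

The set $F:=(\Delta_t\setminus\Lambda_\varepsilon)\cap\bbZ^2$ is finite,
because $\arg\Delta_t$ lies in the interior of $\arg\Lambda_\varepsilon$.
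With matrix units $e_{ij}$ of $\caA_F$, define a normal unital completely
positive map by
\[
E_t(y):=\sum_i\pi(e_{i1})\,y\,\pi(e_{1i}).
\]
It fixes $x$, since $F\subset\Lambda^c$. For $A\in\caA_F$ and
$B\in\caA_{\Lambda_\varepsilon}$ it sends $\pi(AB)$ to a multiple of
$\pi(B)$, so it maps $\caR(\Delta_t)$ into $\caR(\Lambda_\varepsilon)$.
Thus $E_t(x_t)\in\caR(\Lambda_\varepsilon)$, and
$\|E_t(x_t)-x\|\le\|x_t-x\|\to0$.
\end{proof}

Fix $\varepsilon>0$ so small that $(\lz)_{5\varepsilon}$ is a cone in
$\caC$, and put
\[
\Gamma_0:=\lz,\qquad \Gamma_k:=(\lz)_{k\varepsilon}\quad(1\le k\le5).
\]
If $\rho$ and $\sigma$ are any representations localized in $\Gamma_0$,
then
\begin{equation}\label{where}
\rho(\caA_{\Gamma_k})\subset\caR(\Gamma_{k+1})\quad(0\le k\le4),
\qquad
\Mor(\rho,\sigma)\subset\caR(\Gamma_1).
\end{equation}
Indeed, $\rho(\caA_{\Gamma_k})$ commutes with
$\rho(\caA_{\Gamma_k^c})=\pi(\caA_{\Gamma_k^c})$, and every intertwiner
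commutes with $\pi(\caA_{\Gamma_0^c})$. Lemma \ref{dual} gives both
inclusions.

\subsection{The truncated symmetry}

\begin{lem}\label{trunc}
For each $g\in G$ there are $\alpha_g\in\Aut\caA$ and a unitary
$v_g\in\caR(\Gamma_4)$ with $\Ad v_g\circ\pi=\pi\alpha_g$, such that
\begin{description}
\item[(i)] $\alpha_g=\beta_g$ on $\caA_{\Gamma_1}$, and
$\Ad v_g=\Ad R_g$ on $\caR(\Gamma_1)$;
\item[(ii)] $\alpha_g(\caA_{\Gamma_0^c})=\caA_{\Gamma_0^c}$.
\end{description}
\end{lem}

\begin{proof}
Take $\gamma_g,u_g$ from Assumption \ref{lbe} for $\Gamma_2$ and
$\varepsilon$, and put $\alpha_g:=\beta_g^{\Gamma_2}\gamma_g^{-1}$. Then
$\omega\alpha_g=\omega\circ\Ad u_g$. Hence
\[
v_g\,\pi(Au_g^*)\Omega:=\pi(\alpha_g(A))\Omega,\qquad A\in\caA,
\]
defines a unitary with $\Ad v_g\circ\pi=\pi\alpha_g$.

Since $(\partial\Gamma_2)_\varepsilon\subset\Gamma_3\setminus\Gamma_1$,
we have $\gamma_g\in\Aut\caA_{\Gamma_3\setminus\Gamma_1}$. This gives
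(ii) and the first half of (i). The second half follows by normality.
Finally, $\alpha_g$ is the identity on $\caA_{\Gamma_3^c}$, so
$v_g\in\caR(\Gamma_3^c)'\subset\caR(\Gamma_4)$ by Lemma \ref{dual}.
\end{proof}

\section{Fractionalization}\label{frac}

We fix $\alpha_g$ and $v_g$ as in Lemma \ref{trunc}. Since
$v_g\in\caB$, we can define unitaries
\begin{equation}\label{choice}
W_\rho^{(g)}:=v_g\,T_\rho(v_g)^*,\qquad \rho\in O_{\lz},\quad g\in G.
\end{equation}

\subsection{Invariance of the anyon types}

\begin{lem}\label{inv}
For all $\rho\in O_{\lz}$ and $g\in G$, we have
$\Theta(g)(\rho)=\Ad W_\rho^{(g)}\circ\rho$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{replace}
\Ad R_g\circ\rho\circ\beta_g^{-1}=\Ad v_g\circ\rho\circ\alpha_g^{-1}.
\end{equation}
Both sides are representations, so it is enough to compare them on
$\caA_{\Gamma_0^c}$ and on $\caA_{\Gamma_0}$. On $\caA_{\Gamma_0^c}$ both
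equal $\pi$, because $\beta_g$ and $\alpha_g$ preserve this algebra and
$\rho=\pi$ on it. For $A\in\caA_{\Gamma_0}$, Lemma \ref{trunc}(i) gives
$\alpha_g^{-1}(A)=\beta_g^{-1}(A)\in\caA_{\Gamma_0}$. By (\ref{where}),
$\rho$ maps this element into $\caR(\Gamma_1)$, where $\Ad R_g=\Ad v_g$.
This proves (\ref{replace}).

Applying $T_\rho$ to $\pi\alpha_g^{-1}(A)=v_g^*\pi(A)v_g$, $A\in\caA$,
gives $\rho\alpha_g^{-1}=\Ad\bigl(T_\rho(v_g)^*\bigr)\circ\rho$.
Inserting this in (\ref{replace}) finishes the proof.
\end{proof}

Thus $a^{(g)}=a$, and $W_a^{(g)}:=W_{\rho_a}^{(g)}$ satisfies (\ref{W}).
Below, $\omega^{(a)}$ is the phase (\ref{phase}) for this choice, and
$T_a:=T_{\rho_a}$.

\subsection{The phases as eigenvalues}

\begin{lem}\label{eigen}
For $g,h\in G$, the unitary $n_{g,h}:=v_{gh}^*v_gv_h\in\caR(\Gamma_4)$
commutes with $\caR(\Gamma_1)$, and
\[
T_a(n_{g,h})=\omega^{(a)}(g,h)\,n_{g,h},\qquad a\in\types .
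\]
\end{lem}

\begin{proof}
The algebra $\caR(\Gamma_1)$ is invariant under $\Ad R_h$, so Lemma
\ref{trunc}(i) gives $\Ad(v_gv_h)=\Ad R_{gh}=\Ad v_{gh}$ on it. This is
the first claim.

By Lemma \ref{inv} and (\ref{where}), $W_a^{(h)}$ lies in
$\caR(\Gamma_1)$. We may therefore replace $R_g$ by $v_g$ in
(\ref{phase}). With (\ref{choice}) this yields
\begin{align*}
\omega^{(a)}(g,h)
&=\bigl(T_a(v_g)v_g^*\bigr)\,v_g\,\bigl(T_a(v_h)v_h^*\bigr)\,v_g^*\,
\bigl(v_{gh}T_a(v_{gh})^*\bigr)\\
&=T_a(v_gv_h)\,n_{g,h}^*\,T_a(v_{gh})^*\\
&=T_a(v_{gh})\,\bigl(T_a(n_{g,h})\,n_{g,h}^*\bigr)\,T_a(v_{gh})^* .
\end{align*}
The left side is a scalar, so $T_a(n_{g,h})\,n_{g,h}^*$ is the same
scalar.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Part 1 follows from Lemma \ref{inv}. For part 2, let
$0\ne S\in\Mor(\rho_a\otimes\rho_b,\rho_c)$. By definition,
\begin{equation}\label{intertwine}
S\,T_aT_b(x)=T_c(x)\,S
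\end{equation}
for $x\in\pi(\caA)$. By (\ref{ext}) and (\ref{where}), $T_b$ maps
$\caR(\Gamma_4)$ normally into $\caR(\Gamma_5)$, on which $T_a$ is
normal. Both sides of (\ref{intertwine}) are thus $\sigma$-weakly
continuous on $\caR(\Gamma_4)$, and (\ref{intertwine}) holds for all
$x\in\caR(\Gamma_4)$. Taking $x=n_{g,h}$, we get from Lemma \ref{eigen}
\[
\omega^{(a)}(g,h)\,\omega^{(b)}(g,h)\,S\,n_{g,h}
=\omega^{(c)}(g,h)\,n_{g,h}\,S .
\]
By (\ref{where}), $S$ lies in $\caR(\Gamma_1)$. Hence
$n_{g,h}S=Sn_{g,h}\ne0$, and the scalars on the two sides are equal.
\qed

\begin{rem}
The choice (\ref{choice}) agrees with that of \cite{GO} up to the usual
gauge freedom. Indeed, $W_a^{(g)}T_a(W_b^{(g)})=v_gT_aT_b(v_g^*)$. So
(\ref{intertwine}) with $x=v_g^*$ and Lemma \ref{trunc}(i) give
\[
W_c^{(g)}S=R_gSR_g^*\;W_a^{(g)}\,T_a\bigl(W_b^{(g)}\bigr),
\qquad S\in\Mor(\rho_a\otimes\rho_b,\rho_c).
\]
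The unitaries of \cite{GO} obey the same identity \cite[Lemma 3.5]{GO}.
The two choices differ by phases $\lambda_a(g)$, and the identity forces
$\lambda_a(g)\lambda_b(g)=\lambda_c(g)$ whenever a nonzero $S$ exists.
\end{rem}

\appendix
\section{Construction of $T_\rho$}\label{app}

Let $\rho\in O_{\lz}$ and $\Lambda\in\caC$. The complement of $\Lambda$
contains a cone, so the superselection criterion gives a unitary $V$ with
$\rho=\Ad V\circ\pi$ on $\caA_\Lambda$. The restriction of $\Ad V$ to
$\caR(\Lambda)$ is the only normal map sending $\pi(A)$ to $\rho(A)$ for
all $A\in\caA_\Lambda$. By this uniqueness, the maps obtained for
different $\Lambda$ are compatible with inclusions. They are isometric
and $\caC$ is directed, so they extend to a unique $*$-homomorphism
$T_\rho$ from $\caB$ to the bounded operators on $\caH$ satisfying
(\ref{ext}).

If $\lz\subset\Lambda\in\caC$, then $\rho(\caA_\Lambda)$ commutes with
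$\rho(\caA_{\Lambda^c})=\pi(\caA_{\Lambda^c})$. Normality and Lemma
\ref{dual} give
$T_\rho(\caR(\Lambda))\subset\caR(\Lambda_\delta)\subset\caB$ for small
$\delta>0$. Every cone of $\caC$ lies in such a $\Lambda$, so
$T_\rho(\caB)\subset\caB$.

\end{document}
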